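# A shell finite element method that converges uniformly in the thickness in both the bending and the membrane regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite element methods of every order for the linear Koiter shell with an arbitrary midsurface. With one parameter fixed, the method satisfies the error estimate of Zhang (arXiv:1403.7052) without its geometric factor $1+O(h^3/\varepsilon)$. With the parameter determined by a monotone scalar equation, it converges in relative energy norm, uniformly in the thickness, for every bending-dominated and every membrane-dominated load. No regularity of the solution is assumed. We prove two matching negative results. For any other load, no thickness-independent finite-dimensional spaces approximate the solution uniformly. Moreover, no method that is linear in the load can cover both regimes unless its test spaces contain exact inextensional displacements. The results also hold for the Naghdi model.

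## 1. Introduction

### Previous results

Consider a Koiter shell of thickness $2\varepsilon$, with displacement $u=(u_1,u_2,u_3)$ and scaled membrane stress $M$. The main theorem of Zhang [15], for a mixed discontinuous Galerkin method, is the following bound in a broken $H^1\times H^1\times H^2$ norm:

$$
\begin{aligned}
\|u-u_h\|\le{}& C\Big[1+\varepsilon^{-1}\max_T\big(h_T^3|\Gamma|_{W^{2,\infty}(T)}+h_T^5|b|_{W^{3,\infty}(T)}\big)\Big]\\
&\times\Big[\sum_T h_T^4\big(\|(u_1,u_2)\|_{H^3(T)}^2+\|u_3\|_{H^4(T)}^2+\|M\|_{H^2(T)}^2\big)\Big]^{1/2}.
\end{aligned}\tag{1.1}
$$

Here $\Gamma$ denotes the Christoffel symbols and $b$ the curvature tensor. The estimate has three limitations. On a general surface, the first bracket is bounded only if $h^3\lesssim\varepsilon$. The second bracket may blow up as $\varepsilon\to0$. Finally, for a membrane-dominated load $u\to0$ while $M\not\to0$, so (1.1) gives no relative accuracy.

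The best related results I know are the following.

* For bending-dominated Naghdi shells, Arnold and Brezzi [1] proved uniform estimates for piecewise constant geometric coefficients, and Suri [14] for piecewise polynomial ones. Bramble and Sun [4] require $h^2\lesssim\varepsilon$. Zhang [16] proves an analogue of (1.1).
* Chapelle and Stenberg [6] gave stabilized methods for Naghdi shells that are uniformly stable in mesh-dependent norms on general surfaces. This gives thickness-independent estimates for smooth solutions in the bending regime.
* Havu and Pitkäranta [11] analyse one element in both regimes, for shallow shells and under strong assumptions on the domain, mesh and solution. Their membrane bound is $O(h+\varepsilon^{-1}h^{1+s})$, where $s$ measures smoothness.
* Zhang [17] combines two methods with a numerical procedure for detecting the regime. On general surfaces the analysis of each requires $h^2\lesssim\varepsilon$. That paper notes that the search for a single provably reliable method for all regimes had been unsuccessful. See also [5].
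* The Regge method of Neunteufel and Schöberl [12] performs well on benchmarks in both regimes, but [12] gives no uniform convergence theorem.
* Choi, Palma, Sanchez-Palencia and Vilariño [8] proved that conforming piecewise polynomial Galerkin schemes lock for certain shells.

### What is new

1. **The first bracket in (1.1) is replaced by 1** (Theorem 1). This holds for every $C^3$ midsurface and every shape-regular mesh, with about half as many unknowns as in [15]. There is a version of every order $k\ge2$.
2. **One method covers all regimes** (Theorem 2). It receives no information about the regime. It satisfies a relative error estimate whose constants are independent of the thickness, the mesh and the load.
3. **It converges uniformly whenever this is possible** (Theorem 3). With no regularity assumption, it converges uniformly in $\varepsilon$ exactly when some sequence of finite-dimensional spaces approximates the solution uniformly. This happens exactly for bending-dominated and membrane-dominated loads.
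4. **Linear methods cannot do this** (Theorem 4). Our method depends nonlinearly on the load, through a single scalar, and some nonlinearity is necessary.

To my knowledge, items 2–4 are new for both the Koiter and the Naghdi model.

The partial reduction of the membrane energy is due to Arnold and Brezzi [1]. Recipes for the splitting parameter were studied for plates in [7]. Stabilization for shells goes back to [6], and ours is a local projection stabilization in the sense of Becker and Braack [2]. The main new ingredient is the rule that chooses the splitting parameter.

## 2. Setting and results

### The model

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz polygon, and let $\phi\in C^3(\overline\Omega;\mathbb R^3)$ be an injective immersion. The boundary is divided into clamped, simply supported and free parts $\partial_D,\partial_S,\partial_F$. Each is a finite union of segments, and $\partial_D$ has positive length. Put

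$$H=\{v\in H^1\times H^1\times H^2:\ v=0\text{ on }\partial_D\cup\partial_S,\ \ \nabla v_3=0\text{ on }\partial_D\}.$$

With the notation of [15], the membrane and bending strains are

$$\gamma_{\alpha\beta}(v)=\tfrac12(\partial_\alpha v_\beta+\partial_\beta v_\alpha)-\Gamma^\lambda_{\alpha\beta}v_\lambda-b_{\alpha\beta}v_3,$$

$$\rho_{\alpha\beta}(v)=\partial_{\alpha\beta}v_3-\Gamma^\lambda_{\alpha\beta}\partial_\lambda v_3+b^\lambda_{\alpha|\beta}v_\lambda+b^\lambda_\alpha v_{\lambda|\beta}+b^\lambda_\beta v_{\lambda|\alpha}-b^\lambda_\alpha b_{\lambda\beta}v_3 .$$

Let $\mathbb C$ be the shell elasticity tensor multiplied by the area element $\sqrt a$. It is bounded, symmetric and uniformly positive definite. On $V=L^2(\Omega;\mathbb R^{2\times2}_{\rm sym})$ we use the inner product $(M,N)=\int_\Omega\mathbb C^{-1}M:N$, with norm $\|\cdot\|$. Set

$$Bv=\mathbb C\gamma(v),\qquad A(u,v)=\tfrac13\int_\Omega\mathbb C\rho(u):\rho(v),$$

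so that $(N,Bv)=\int_\Omega N:\gamma(v)$. For $0<t\le1$ define

$$A_t(u,v)=A(u,v)+t^{-2}(Bu,Bv),\qquad \|v\|_t=A_t(v,v)^{1/2},\qquad |N|_{*,t}=\sup_{0\ne v\in H}\frac{(N,Bv)}{\|v\|_t}.$$

By Korn's inequality on surfaces [3], $\|\cdot\|_1$ is equivalent on $H$ to the $H^1\times H^1\times H^2$ norm. For $t\le t'\le1$ the definitions give

$$\|v\|_{t'}\le\|v\|_t\le\tfrac{t'}t\|v\|_{t'},\qquad |N|_{*,t}\le|N|_{*,t'}\le\tfrac{t'}t|N|_{*,t},\qquad |N|_{*,t}\le t\|N\|.\tag{2.1}$$

Let $0\ne f\in H^*$ and $0<\varepsilon\le1$. The Koiter solution $u=u^\varepsilon\in H$ and its stress $M=M^\varepsilon$ satisfy

$$A(u,v)+(M,Bv)=f(v)\quad\forall v\in H,\qquad M=\varepsilon^{-2}Bu.\tag{2.2}$$

This $M$ differs from the stress in [15] by the factor $\sqrt a$ and a scalar between $2/3$ and $1$. Neither affects (1.1). Put

$$F=\sup_{0\ne v\in H}\frac{f(v)}{\|v\|_1},\qquad U=\|u\|_\varepsilon=f(u)^{1/2}=\sup_{0\ne v\in H}\frac{f(v)}{\|v\|_\varepsilon},\qquad\delta_*=\frac UF .$$

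By (2.1), $\delta_*\in[\varepsilon,1]$. Since $U\le\|u\|_1+\varepsilon\|M\|\le2U$, the *relative energy error* of a pair $(v,N)$ is naturally defined as

$$\operatorname{err}(v,N)=\big(\|u-v\|_1+\varepsilon\|M-N\|\big)/U .$$

Let $Z=\ker B$ be the space of inextensional displacements. We use the standard classification of loads [5, 17]. The load $f$ is

* *bending-dominated* if $f|_Z\neq0$;
* *membrane-dominated* if $f=B^*m:=(m,B\,\cdot)$ for some $m\in V$;
* *intermediate* otherwise.

### The discretization

Fix $k\ge2$. Let $\mathcal T_h$ be a conforming shape-regular triangulation that respects the boundary partition, with $h=\max h_T$. Quasi-uniformity is not assumed. Let $\pi_j$ be the elementwise unweighted $L^2$ projection onto the polynomials $P_j$, with $P_{-1}=\{0\}$. Let $\beta_T$ be the product of the barycentric coordinates of $T$.

The space $H_h\subset H$ consists of the fields $v$ such that:

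* $v_1,v_2$ are continuous and piecewise $P_{k+1}$;
* $v_3$ is the sum of a $C^1$ Hsieh–Clough–Tocher (HCT) function of degree $k+1$ [9, 10] and of bubbles from $\beta_T^2P_{k-3}(T)$.

The space $V_h\subset V$ consists of the discontinuous piecewise $P_{k-1}$ tensors. Let $s$ be the symmetric bilinear form on $V$ whose quadratic form is

$$|N|_s^2=\sum_T\Big(h_T^2\sum_{\lambda=1}^2\|(I-\pi_{k-2})(\Gamma^\lambda:N)\|_{L^2(T)}^2+h_T^4\|(I-\pi_{k-3})(b:N)\|_{L^2(T)}^2\Big).$$

For $\delta\in[\varepsilon,1]$ put $\theta=1-\varepsilon^2/\delta^2\in[0,1)$. We seek $(u_h,M_h)=(u_h^\delta,M_h^\delta)\in H_h\times V_h$ with

$$
\begin{aligned}
A_\delta(u_h,v)+\theta(M_h,Bv)&=f(v)&&\forall v\in H_h,\\
\varepsilon^2(M_h,Q)+\theta\delta^2s(M_h,Q)&=(Bu_h,Q)&&\forall Q\in V_h.
\end{aligned}\tag{2.3}
$$

The stress can be eliminated element by element. This leaves a symmetric positive definite system with the usual sparsity; see (5.1). For $\delta=\varepsilon$, $u_h$ is the standard Galerkin solution.

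For $k=2$ there are no bubbles, and $H_h$ is built from cubic Lagrange and classical HCT elements. It has asymptotically 12 unknowns per triangle, against 23.5 in [15].

**The tuned method.** Define

$$F_h=\sup_{0\ne v\in H_h}\frac{f(v)}{\|v\|_1},\qquad \Phi(t)=t^{-1}f(u_h^t)^{1/2}.$$

Computing $F_h$ takes one Galerkin solve with $\varepsilon=1$. We solve $\Phi(\delta)=F_h$ up to a factor 2 by bisection:

> Start with $\delta=\varepsilon$ and $\delta'=1$. While $\delta'>2\delta$, put $t=\sqrt{\delta\delta'}$; replace $\delta$ by $t$ if $\Phi(t)\ge F_h$, and otherwise replace $\delta'$ by $t$. Output $(u_h^\delta,M_h^\delta)$.

For $\varepsilon\le\frac12$ this takes at most $2+\lceil\log_2\log_2(1/\varepsilon)\rceil$ linear solves. Six suffice if $\varepsilon\ge2^{-16}$.

### The theorems

Constants depend only on $\Omega$, the boundary partition, $\phi$, the material, $k$ and the shape regularity. They do not depend on $\varepsilon$, $\delta$, $h$ or $f$ unless indicated.

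Define the best-approximation error $\mathcal E(\delta)=\mathcal E_1(\delta)+\mathcal E_2(\delta)$ by

$$\mathcal E_1(\delta)=\min_{v\in H_h}\min\{\delta^{-1}\|u-v\|_1,\ \|u-v\|_\varepsilon\},$$

$$\mathcal E_2(\delta)=\min_{N\in V_h}\big(|M-N|_{*,\delta}+\varepsilon\|M-N\|+\delta|N|_s\big).$$

By (2.1),

$$\mathcal E(t)\le\max\{t/t',\,t'/t\}\,\mathcal E(t')\qquad\text{for }t,t'\in[\varepsilon,1].\tag{2.4}$$

By *the smooth case* we mean that $\phi\in C^{k+1}(\overline\Omega)$, $u\in H^{k+1}\times H^{k+1}\times H^{k+2}$, and $M$ is piecewise $H^k$. In that case put

$$R_1(u)^2=\sum_Th_T^{2k}\big(\|(u_1,u_2)\|^2_{H^{k+1}(T)}+\|u_3\|^2_{H^{k+2}(T)}\big),\qquad R_2(M)^2=\sum_Th_T^{2k}\|M\|^2_{H^k(T)}.$$

**Theorem 1 (fixed parameter).** *For every $\delta\in[\varepsilon,1]$, problem (2.3) has a unique solution, and*

$$\|u-u_h\|_\delta+\varepsilon\|M-M_h\|+\delta|M-M_h|_{*,1}+\big|f(u_h)^{1/2}-U\big|\le C_1\mathcal E(\delta).\tag{2.5}$$

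*In the smooth case,*

$$\mathcal E(\delta)\le C\big(\delta^{-1}R_1(u)+\delta R_2(M)\big).\tag{2.6}$$

*In particular, the choice $\delta=1$ gives*

$$\|u-u_h\|_{H^1\times H^1\times H^2}+\varepsilon\|M-M_h\|+|M-M_h|_{*,1}\le C\big(R_1(u)+R_2(M)\big).\tag{2.7}$$

*Without any smoothness assumption, and for each fixed $f$, the left side of (2.7) tends to $0$ as $h\to0$, uniformly in $\varepsilon\in(0,1]$.*

For $k=2$, (2.7) is (1.1) with the first bracket deleted.

**Theorem 2 (all regimes).** *There are $c_0,C>0$ with the following property. Put $\eta=\mathcal E(\delta_*)/U$. If $\eta\le c_0$, the tuned method selects $\delta\in[\delta_*/8,\,C\delta_*]$, and*

$$\operatorname{err}(u_h,M_h)\le\frac{\|u-u_h\|_{\delta_*}+\varepsilon\|M-M_h\|}{U}\le C\eta .\tag{2.8}$$

*Consequently $\min\{1,\operatorname{err}(u_h,M_h)\}\le C\eta$ always holds. In the smooth case,*

$$\eta\le C\Big(\frac{F}{U^2}R_1(u)+\frac1F R_2(M)\Big).\tag{2.9}$$

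For a bending-dominated load, $U$ is bounded below, and (2.9) gives $\eta\le C_f\big(R_1(u)+R_2(M)\big)$.

For a membrane-dominated load $f=B^*m$, we have $\varepsilon F\le U\le\varepsilon\|m\|$. Then $\|\cdot\|_{\delta_*}$ is equivalent to the full energy norm $\|\cdot\|_\varepsilon$, and $\eta\le C_f\big(R_1(\varepsilon^{-2}u)+R_2(M)\big)$. Here $\varepsilon^{-2}u$ is the usual membrane scaling of the displacement.

In both regimes the relative error is therefore $O(h^k)$, uniformly in $\varepsilon$, whenever the naturally scaled solution is uniformly smooth.

**Theorem 3 (uniform convergence).** *Fix $0\ne f\in H^*$ and any shape-regular sequence of meshes with $h\to0$. The following are equivalent.*

* *(a) The load $f$ is bending-dominated or membrane-dominated.*
* *(b) The tuned method satisfies $\sup_{0<\varepsilon\le1}\operatorname{err}(u_h,M_h)\to0$.*
* *(c) There are finite-dimensional spaces $H_n\subset H$ and $V_n\subset V$, independent of $\varepsilon$, with $\sup_{0<\varepsilon\le1}\inf_{H_n\times V_n}\operatorname{err}\to0$.*

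**Theorem 4 (linear methods fail).** *Let $Y_n\subset H$ be finite-dimensional spaces with $Y_n\cap Z=\{0\}$. Let $L_{n,\varepsilon}:H^*\to H\times V$ be linear maps such that $L_{n,\varepsilon}f$ depends only on $f|_{Y_n}$. Suppose that*

$$\limsup_{n\to\infty}\ \sup_{0<\varepsilon\le1}\operatorname{err}(L_{n,\varepsilon}f)<\infty\quad\text{for each membrane-dominated }f.$$

*Then there is $n_0$ such that, for every $n\ge n_0$ and every bending-dominated $f$,*

$$\lim_{\varepsilon\to0}\operatorname{err}(L_{n,\varepsilon}f)=1 .$$

*There is an analytic shell with $Z\ne\{0\}$ on which $Y_n\cap Z=\{0\}$ holds for all piecewise polynomial spaces.*

## 3. An interpolation operator

We use a Fortin-type operator whose defect is controlled by $s$.

**Lemma 5.** *There is a map $I_h:H\to H_h$ such that*

$$\|I_hv\|_1\le C\|v\|_1,\qquad |(Q,B(v-I_hv))|\le C|Q|_s\|v\|_1\qquad\forall v\in H,\ Q\in V_h.\tag{3.1}$$

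*Moreover, $\inf_{v_h\in H_h}\|v-v_h\|_1\to0$ as $h\to0$, for each $v\in H$.*

**Proof.** *Tangential components.* Let $y=v_\alpha$. Let $Sy$ be its piecewise linear Scott–Zhang interpolant [13], chosen to vanish on $\partial_D\cup\partial_S$. On the element patch $\omega_T$ it satisfies

$$h_T^{-1}\|y-Sy\|_{L^2(T)}+|y-Sy|_{H^1(T)}\le C\min_{c\in\mathbb R^2}\|\nabla y-c\|_{L^2(\omega_T)}.\tag{3.2}$$

A continuous piecewise $P_{k+1}$ function is determined by its vertex values, its edge moments against $P_{k-1}$, and its element moments against $P_{k-2}$. Let $y'$ be the one with zero vertex values and the same moments as $y-Sy$. It vanishes on $\partial_D\cup\partial_S$. By scaling and the trace inequality, (3.2) also holds with $y'$ in place of $y-Sy$. Put $(I_hv)_\alpha=Sy+y'$.

*Normal component.* Let $w=v_3$, and write

$$[g]_D=\sum_{j=0}^2(\operatorname{diam}D)^{j-2}|g|_{H^j(D)}.$$

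For each vertex $p$, with patch $\omega_p$ of diameter $h_p$, we construct $q_p\in P_2$ such that

$$[w-q_p]_{\omega_p}\le C\mu_p,\qquad
\mu_p=\begin{cases}\min_{c\in\mathbb R^{2\times2}}\|D^2w-c\|_{L^2(\omega_p)},&p\in\Omega,\\ \|D^2w\|_{L^2(\omega_p)},&p\in\partial\Omega.\end{cases}\tag{3.3}$$

If $p\in\Omega$, match the means over $\omega_p$ of all derivatives of order at most 2, and apply Poincaré's inequality. If $p\in\partial\Omega$, the same argument gives an affine $\ell$ with $[w-\ell]_{\omega_p}\le C\mu_p$. If both boundary edges at $p$ are free, take $q_p=\ell$.

Otherwise, call a unit vector $d$ *constrained* if it is tangent to a simply supported edge at $p$, or tangent or normal to a clamped edge at $p$. The boundary conditions and the scaled trace inequality give

$$|\ell(p)|\le Ch_p\mu_p,\qquad |d\cdot\nabla\ell|\le C\mu_p\quad\text{for each constrained }d.$$

Let $g$ be the projection of $\nabla\ell$ onto the orthogonal complement of the constrained vectors. Only finitely many sets of constrained vectors occur on the polygon, so $|g-\nabla\ell|\le C\mu_p$. Hence $q_p(x)=g\cdot(x-p)$ satisfies (3.3).

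We now use the reduced HCT element [9, §6.1], a subspace of the cubic HCT element. It contains $P_2$, and its degrees of freedom are the vertex values and gradients. Its traces on edges are cubic and its normal derivatives there are linear. Let $Jw$ be the reduced HCT function with the value and gradient of $q_p$ at each vertex $p$. By construction, $Jw$ satisfies the boundary conditions.

If $p$ is a vertex of $T$, then $Jw-q_p$ has the nodal data of $q_{p'}-q_p$ at each vertex $p'$ of $T$. Scaling gives $[Jw-q_p]_T\le C\sum_{p'}[q_{p'}-q_p]_T$. Therefore (3.3) implies

$$\sum_T[w-Jw]_T^2\le C\sum_p\mu_p^2\le C\|D^2w\|^2_{L^2(\Omega)}.\tag{3.4}$$

On each $T$, choose $w'\in\beta_T^2P_{k-3}$ with the same moments against $P_{k-3}$ as $w-Jw$. By scaling, $[w']_T\le C[w-Jw]_T$. Put $(I_hv)_3=Jw+w'$.

*Proof of (3.1).* With $z=v-I_hv$, the bounds above give

$$\|z\|_1^2+\sum_T\big(h_T^{-2}\|(z_1,z_2)\|^2_{L^2(T)}+h_T^{-4}\|z_3\|^2_{L^2(T)}\big)\le C\|v\|_1^2 .$$

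For $Q\in V_h$, the moment conditions yield

$$\int_TQ^{\alpha\beta}\partial_\beta z_\alpha=\int_{\partial T}Q^{\alpha\beta}n_\beta z_\alpha-\int_T(\partial_\beta Q^{\alpha\beta})z_\alpha=0 .$$

Using the element moments once more,

$$(Q,Bz)=-\sum_T\int_T\Big(z_\lambda\,(I-\pi_{k-2})(\Gamma^\lambda:Q)+z_3\,(I-\pi_{k-3})(b:Q)\Big).$$

The Cauchy–Schwarz inequality proves (3.1).

*Density.* The sum of the squared right sides of (3.2) tends to zero as $h\to0$. So does $\sum_{p\in\Omega}\mu_p^2$. Both facts follow by approximating $\nabla y$ and $D^2w$ in $L^2$ by uniformly continuous functions. Finally, $\sum_{p\in\partial\Omega}\mu_p^2\to0$ because the area of the union of the boundary patches tends to zero. Thus $(Sv_1,Sv_2,Jv_3)\to v$ in $H$. ∎

## 4. Proof of the estimates in Theorem 1

Testing (2.3) with $v=u_h$ and $Q=\theta M_h$ gives

$$f(u_h)=\|u_h\|_\delta^2+\theta\varepsilon^2\|M_h\|^2+\theta^2\delta^2|M_h|_s^2.\tag{4.1}$$

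For zero load this forces $u_h=0$, and the second equation then gives $M_h=0$. So (2.3) is uniquely solvable. Below we omit the argument $\delta$ of $\mathcal E,\mathcal E_1,\mathcal E_2$.

**Step 1: a comparison displacement.** There is $v_I\in H_h$ with

$$\|u-v_I\|_\delta\le C\mathcal E_1,\qquad|(B(u-v_I),Q)|\le C\mathcal E_1\big(\varepsilon\|Q\|+\delta|Q|_s\big)\quad\forall Q\in V_h.\tag{4.2}$$

If $\mathcal E_1=\|u-v\|_\varepsilon$ for some $v\in H_h$, take $v_I=v$ and use $\|B(u-v)\|\le\varepsilon\mathcal E_1$.

Otherwise $\|u-v\|_1=\delta\mathcal E_1$ for some $v\in H_h$. Take $v_I=v+I_h(u-v)$, and apply (3.1) to $u-v$, together with (2.1).

**Step 2: the energy estimate.** Let $N\in V_h$ attain $\mathcal E_2$. Put $e=u_h-v_I$ and $E=M_h-N$. Since $\delta^{-2}+\theta\varepsilon^{-2}=\varepsilon^{-2}$, equations (2.2) and (2.3) give, for $v\in H_h$ and $Q\in V_h$,

$$A_\delta(u-u_h,v)+\theta(M-M_h,Bv)=0,\tag{4.3}$$

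$$\varepsilon^2(E,Q)+\theta\delta^2s(E,Q)=(B(u_h-u),Q)+\varepsilon^2(M-N,Q)-\theta\delta^2s(N,Q).\tag{4.4}$$

Take $v=e$ and $Q=\theta E$. The terms $\theta(E,Be)$ cancel, and we obtain

$$
\begin{aligned}
X^2:={}&\|e\|_\delta^2+\theta\varepsilon^2\|E\|^2+\theta^2\delta^2|E|_s^2\\
={}&A_\delta(u-v_I,e)-\theta(B(u-v_I),E)\\
&+\theta(M-N,Be)+\theta\varepsilon^2(M-N,E)-\theta^2\delta^2s(N,E).
\end{aligned}
$$

By (4.2) and $\theta\le\sqrt\theta\le1$, the first two terms are at most $C\mathcal E_1X$. The last three are at most $|M-N|_{*,\delta}X$, $\varepsilon\|M-N\|X$ and $\delta|N|_sX$, respectively. Hence

$$X\le C\mathcal E,\qquad\|u-u_h\|_\delta\le C\mathcal E.$$

**Step 3: the stress in $L^2$.** If $\theta\ge\frac12$, then $\varepsilon\|E\|\le\sqrt2X$. If $\theta<\frac12$, then $\delta<\sqrt2\,\varepsilon$, and (4.4) with $Q=E$ gives

$$
\begin{aligned}
\big(\varepsilon^2\|E\|^2+\theta\delta^2|E|_s^2\big)^{1/2}&\le\varepsilon^{-1}\|B(u-u_h)\|+\varepsilon\|M-N\|+\delta|N|_s\\
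&\le\sqrt2\,\|u-u_h\|_\delta+\mathcal E_2 .
\end{aligned}
$$

In both cases $\varepsilon\|M-M_h\|\le C\mathcal E$.

**Step 4: the stress in the dual seminorm.** Let $v\in H$ with $\|v\|_1=1$, and put $z=v-I_hv$. By (4.3),

$$\theta(M-M_h,Bv)=-A_\delta(u-u_h,I_hv)+\theta(M-N,Bz)-\theta(E,Bz).$$

Multiply by $\delta$ and use (3.1) and (2.1):

$$\theta\delta|M-M_h|_{*,1}\le C\big(\|u-u_h\|_\delta+|M-N|_{*,\delta}+\theta\delta|E|_s\big)\le C\mathcal E .$$

Also $(1-\theta)\delta=\varepsilon^2/\delta\le\varepsilon$. So $(1-\theta)\delta|M-M_h|_{*,1}\le\varepsilon\|M-M_h\|\le C\mathcal E$.

**Step 5: the work of the load.** We have $U^2=\|u\|_\delta^2+\theta\varepsilon^2\|M\|^2$. Comparing with (4.1) by the triangle inequality in $\mathbb R^3$ gives

$$|f(u_h)^{1/2}-U|\le\|u-u_h\|_\delta+\varepsilon\|M-M_h\|+\theta\delta\big(|E|_s+|N|_s\big)\le C\mathcal E .$$

This proves (2.5).

**Step 6: rates.** The nodal Lagrange and HCT interpolants preserve the boundary conditions. Their standard local error estimates [9, 10] give $\min_{v\in H_h}\|u-v\|_1\le CR_1(u)$.

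For $N=\pi_{k-1}M$ we have $\|M-N\|\le CR_2(M)$. Since $\Gamma,b\in C^{k-1}(\overline\Omega)$, the Bramble–Hilbert lemma gives

$$h_T\|(I-\pi_{k-2})(\Gamma^\lambda:M)\|_{L^2(T)}+h_T^2\|(I-\pi_{k-3})(b:M)\|_{L^2(T)}\le Ch_T^k\|M\|_{H^{k-1}(T)}.$$

Directly from the definition,

$$|Q|_s\le Ch\|Q\|\qquad\forall Q\in V.\tag{4.5}$$

Thus $|N|_s\le|M|_s+|M-N|_s\le CR_2(M)$. By (2.1) and $\varepsilon\le\delta$, we get $\mathcal E_2\le C\delta R_2(M)$. This proves (2.6) and (2.7).

The last assertion of Theorem 1 follows from (2.5) and Lemma 7(i) below. ∎

## 5. Proof of Theorem 2

**Lemma 6.** *The function $\Phi$ is nonincreasing on $[\varepsilon,1]$, and $\Phi(\varepsilon)\ge F_h\ge\Phi(1)$.*

**Proof.** Let $\Pi:V\to V_h$ be the orthogonal projection. Let $\mathsf S$ be the self-adjoint positive semidefinite operator on $V_h$ that represents $s$. Put $r=\delta^2/\varepsilon^2-1\ge0$.

The second equation of (2.3) says that $M_h=\varepsilon^{-2}(I+r\mathsf S)^{-1}\Pi Bu_h$. The first then becomes $q_\delta(u_h,v)=\delta^2f(v)$, where

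$$q_\delta(w,v)=\delta^2A(w,v)+(Bw,Bv)+\big(r(I+r\mathsf S)^{-1}\Pi Bw,\Pi Bv\big).\tag{5.1}$$

Therefore

$$\Phi(\delta)^2=\sup_{0\ne v\in H_h}\frac{f(v)^2}{q_\delta(v,v)} .$$

For each eigenvalue $\sigma\ge0$ of $\mathsf S$, the function $r/(1+r\sigma)$ increases with $r$. So $q_\delta(v,v)$ is nondecreasing in $\delta$. Finally, $q_\varepsilon(v,v)\le\|v\|_1^2\le q_1(v,v)$. ∎

It follows that the bisection ends with

$$\delta\le\delta'\le2\delta,\qquad\Phi(\delta)\ge F_h\ge\Phi(\delta').\tag{5.2}$$

By (2.5) and (2.4), for all $t\in[\varepsilon,1]$,

$$|t\Phi(t)-U|\le C_1\max\{t/\delta_*,\,\delta_*/t\}\,\eta U.\tag{5.3}$$

**Step 1: $F_h$ is comparable to $F$.** Clearly $F_h\le F$. By (4.1),

$$\|u_h^t\|_1^2\le f(u_h^t)\le F_h\|u_h^t\|_1,$$

so $t\Phi(t)\le F_h$. If $C_1c_0\le\frac12$, then (5.3) at $t=\delta_*$ gives $U\le2F_h$.

Let $N$ attain $\mathcal E_2(\delta_*)$. For $\|v\|_1=1$ and $z=v-I_hv$, equation (2.2) gives

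$$f(v)=f(I_hv)+A(u,z)+(M-N,Bz)+(N,Bz).$$

Using (3.1) and (2.1), we find

$$F\le C\big(F_h+U+|M-N|_{*,1}+|N|_s\big)\le C_2\big(F_h+\delta_*^{-1}\mathcal E(\delta_*)\big)=C_2(F_h+\eta F),$$

where we may take $C_2\ge1$. If $C_2c_0\le\frac12$, then $F\le KF_h$ with $K=2C_2$.

We now fix $c_0=\min\{1/K,\ 1/(4KC_1)\}$. This meets both requirements above, and $K\ge2$.

**Step 2: upper bound for $\delta$.** Let $t=2K\delta_*$. If $t>1$, then $\delta<t$. Otherwise (5.3) gives

$$\Phi(t)\le\frac{3U}{2t}=\frac{3F}{4K}<F_h .$$

By Lemma 6 and (5.2), again $\delta<t$.

**Step 3: lower bound for $\delta$.** Let $t=\delta_*/4$. If $t<\varepsilon$, then $\delta>t$. Otherwise (5.3) gives

$$\Phi(t)\ge\frac U{2t}=2F>F_h .$$

Hence $\delta'>t$, and so $\delta>\delta_*/8$.

Thus $\delta_*/8\le\delta\le2K\delta_*$. Estimate (2.8) now follows from (2.5), (2.4) and (2.1). If $\eta>c_0$, then $\min\{1,\operatorname{err}\}\le\eta/c_0$ trivially. Finally, (2.9) is (2.6) at $\delta_*=U/F$, divided by $U$. ∎

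## 6. Proof of Theorem 3

We write $U_\varepsilon$ and $\mathcal E^\varepsilon$ to show the dependence on the thickness. Let $u^0\in Z$ solve $A(u^0,v)=f(v)$ for all $v\in Z$. Then $u^0\ne0$ exactly when $f$ is bending-dominated.

We first recall the classical limit

$$\|u^\varepsilon-u^0\|_\varepsilon^2=U_\varepsilon^2-\|u^0\|_1^2\longrightarrow0\qquad(\varepsilon\to0).\tag{6.1}$$

The identity follows from $A_\varepsilon(u^\varepsilon,u^0)=f(u^0)=\|u^0\|_1^2$. For the limit, note that $\|u^\varepsilon\|_1\le F$ and $\|Bu^\varepsilon\|\le\varepsilon F$. Every weak limit point therefore lies in $Z$ and solves the equation for $u^0$. Hence $U_\varepsilon^2=f(u^\varepsilon)\to f(u^0)$.

**Lemma 7.** *As $h\to0$:*

* *(i) $\sup_\varepsilon\mathcal E^\varepsilon(1)\to0$ for every $f$;*
* *(ii) $\sup_\varepsilon\varepsilon^{-1}\mathcal E^\varepsilon(\varepsilon)\to0$ for every membrane-dominated $f$.*

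**Proof.** We compare a thin shell with one of fixed thickness. For $t\in(0,1]$ put

$$D_h(t)=\sup_{t\le\tau\le1}\Big[\min_{v\in H_h}\|u^\tau-v\|_1+\min_{N\in V_h}\big(2\|M^\tau-N\|+|N|_s\big)\Big].$$

The set $\{(u^\tau,M^\tau):t\le\tau\le1\}$ is compact in $H\times V$. The distances to $H_h$ and $V_h$ are 1-Lipschitz functions that tend to zero pointwise, by Lemma 5 and the density of piecewise polynomials in $V$. They therefore tend to zero uniformly on this set. Taking $N=\Pi M^\tau$ and using (4.5), we obtain $D_h(t)\to0$ for each fixed $t$.

(i) Let $\omega(t)=\sup_{\varepsilon\le t}\|u^\varepsilon-u^0\|_\varepsilon$. By (6.1), $\omega(t)\to0$ as $t\to0$. For $\varepsilon\le t$ we have

$$\|u^\varepsilon-u^t\|_1\le2\omega(t),\qquad|M^\varepsilon-M^t|_{*,1}\le2\omega(t),\qquad\varepsilon\|M^\varepsilon-M^t\|\le2\omega(t).$$

The second bound uses $(M^\varepsilon-M^t,Bv)=-A(u^\varepsilon-u^t,v)$. The third uses $\tau\|M^\tau\|\le\|u^\tau-u^0\|_\tau$ for $\tau=\varepsilon$ and $\tau=t$.

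Comparing with the solution at $\tau=\max\{\varepsilon,t\}$ gives

$$\mathcal E^\varepsilon(1)\le6\omega(t)+D_h(t)\qquad\text{for all }\varepsilon\in(0,1].$$

Let $h\to0$ and then $t\to0$.

(ii) Write $f=B^*m$. After projecting, we may assume $m\in\overline{BH}$. The field $z^\varepsilon=\varepsilon^{-2}u^\varepsilon$ satisfies $Bz^\varepsilon=M^\varepsilon$, and it minimizes

$$G_\varepsilon(z)=\big(\varepsilon^2A(z,z)+\|Bz-m\|^2\big)^{1/2}$$

over $H$. Since $m\in\overline{BH}$, the minimum $g(t)=G_t(z^t)$ tends to zero as $t\to0$. For $\varepsilon\le t$,

$$\|M^\varepsilon-M^t\|\le\varepsilon\|z^\varepsilon-z^t\|_\varepsilon\le G_\varepsilon(z^\varepsilon)+G_\varepsilon(z^t)\le2g(t).$$

By the definition of $\mathcal E$ and (2.1),

$$\varepsilon^{-1}\mathcal E^\varepsilon(\varepsilon)\le\min_{v\in H_h}\varepsilon\|z^\varepsilon-v\|_\varepsilon+\min_{N\in V_h}\big(2\|M^\varepsilon-N\|+|N|_s\big).$$

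Compare again with $\tau=\max\{\varepsilon,t\}$, and use $\varepsilon\|\cdot\|_\varepsilon\le\|\cdot\|_1$. The right side is then at most $6g(t)+t^{-2}D_h(t)$ for all $\varepsilon$. Let $h\to0$ and then $t\to0$. ∎

**(a) ⇒ (b).** If $f$ is bending-dominated, (2.4) and (6.1) give

$$\eta\le\frac{\mathcal E^\varepsilon(1)}{\delta_*U_\varepsilon}\le\frac{F\,\mathcal E^\varepsilon(1)}{\|u^0\|_1^2}.$$

If $f$ is membrane-dominated, (2.4) gives

$$\eta\le\frac{\delta_*}{\varepsilon}\,\frac{\mathcal E^\varepsilon(\varepsilon)}{U_\varepsilon}=\frac{\mathcal E^\varepsilon(\varepsilon)}{\varepsilon F}.$$

In both cases $\sup_\varepsilon\eta\to0$ by Lemma 7, and Theorem 2 yields (b).

**(b) ⇒ (c).** Take the spaces $H_h$ and $V_h$.

**(c) ⇒ (a).** The pairs $(u^\varepsilon,\varepsilon M^\varepsilon)/U_\varepsilon$ form a bounded subset of $H\times V$. By (c), this set is approximated uniformly by finite-dimensional subspaces, so it is precompact. Along some sequence $\varepsilon\to0$, the pairs converge strongly to a limit $(y,\sigma)$ with

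$$By=0,\qquad\sigma\in\overline{BH},\qquad A(y,y)+\|\sigma\|^2=1 .$$

Suppose that $f$ is not bending-dominated. Testing (2.2) with $y\in Z$ gives $A(u^\varepsilon,y)=0$, and hence $A(y,y)=0$. So $\|\sigma\|=1$, and $B^*\sigma\ne0$ because $\sigma\in\overline{BH}$.

Since $\varepsilon/U_\varepsilon\le1/F$, we may assume that $\varepsilon/U_\varepsilon\to c$. Multiplying (2.2) by $\varepsilon/U_\varepsilon$ and passing to the limit gives $B^*\sigma=cf$. Thus $c\neq0$, and $f$ is membrane-dominated. ∎

## 7. Proof of Theorem 4

For $m\in V$, write $(v,N)=L_{n,\varepsilon}B^*m$ and set

$$p_{n,\varepsilon}(m)=\varepsilon^{-1}\big(\|v\|_1+\varepsilon\|N\|\big).$$

This is a seminorm on $V$. It is continuous, because it factors through the bounded finite-rank map $m\mapsto(B^*m)|_{Y_n}$.

If $B^*m=0$, then $p_{n,\varepsilon}(m)=0$. Otherwise the load $B^*m$ has $U\le\varepsilon\|m\|$, and so

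$$p_{n,\varepsilon}(m)\le\big(2+\operatorname{err}(L_{n,\varepsilon}B^*m)\big)\|m\|.$$

By hypothesis, the closed sets

$$K_j=\{m\in V:\ p_{n,\varepsilon}(m)\le j\text{ for all }n\ge j\text{ and all }\varepsilon\}$$

therefore cover $V$. By Baire's theorem, some $K_{n_0}$ has an interior point. This set is convex and symmetric, so it contains a ball about $0$. Hence there is $\Lambda$ with $p_{n,\varepsilon}(m)\le\Lambda\|m\|$ for all $m$, all $\varepsilon$ and all $n\ge n_0$.

Now fix $n\ge n_0$ and a bending-dominated $f$. Since $B$ is injective on $Y_n$, there is $m_n\in BY_n$ with

$$(m_n,By)=f(y)\qquad\forall y\in Y_n.\tag{7.1}$$

Thus $(v,N)=L_{n,\varepsilon}f=L_{n,\varepsilon}B^*m_n$ satisfies

$$\|v\|_1+\varepsilon\|N\|\le\Lambda\varepsilon\|m_n\|\to0 .$$

By (6.1), $u^\varepsilon\to u^0\ne0$, $\varepsilon M^\varepsilon\to0$ and $U_\varepsilon\to\|u^0\|_1$. So the relative error tends to 1.

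**The example** is in the spirit of [8]. Let $\Omega=(0,1)^2$ and $\phi(x)=(x_1,c(x_2))$, where $c$ is a unit-speed plane curve of curvature $e^{x_2}$. Its total turning is $e-1<\pi$, so $\phi$ is injective. Clamp the side $x_2=0$ and leave the others free. Then $\Gamma=0$, $b_{11}=b_{12}=0$ and $b_{22}=e^{x_2}$, and

$$\Big(0,\ \int_0^{x_2}t^2e^t\,dt,\ x_2^2\Big)\in Z .$$

If $v\in Z$ is piecewise polynomial, the equation $\partial_2v_2=e^{x_2}v_3$ forces $v_3=0$. Then $(v_1,v_2)$ is a plane infinitesimal rigid motion that vanishes on a side. Hence $v=0$. ∎

**Remark.** The same construction shows that the condition $\eta\le c_0$ in (2.8) cannot be dropped. Suppose that $H_h\cap Z=\{0\}$. Consider any method, linear or not, that uses only $f|_{H_h}$. Suppose it has $\operatorname{err}\le\frac12$ for all $\varepsilon$, for some bending-dominated $f$ with $f|_{H_h}\ne0$.

The method returns the same output for the load $B^*m_n$ given by (7.1) with $Y_n=H_h$. For that load $U\le\varepsilon\|m_n\|$, so the relative error grows at least like $1/\varepsilon$. Yet $\eta$ stays bounded, because $\eta\le\mathcal E(\varepsilon)/(\varepsilon F)$ and $\mathcal E(\varepsilon)\le3U$.

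## 8. The Naghdi model, and scope

In the Naghdi model the unknown is $v=(v_1,v_2,v_3,\vartheta_1,\vartheta_2)\in H^1(\Omega)^5$. All components vanish on $\partial_D$, and the first three vanish on $\partial_S$. The penalized strains are $\gamma$ and the shear strain $\partial_\alpha v_3+b^\lambda_\alpha v_\lambda+\vartheta_\alpha$. Together they have the form $Dv+Gv$, where $D$ is a homogeneous first-order operator with constant coefficients and $G$ is a matrix of geometric coefficients.

Take $V=L^2(\Omega)^5$ and $B=\mathbb C(D+G)$, with $\mathbb C$ now including the shear stiffness. Let $A$ be Naghdi's bending form. Korn's inequality again holds [3].

For $k\ge1$, use continuous $P_{k+1}$ elements for all five components, discontinuous $P_{k-1}$ stresses, and

$$|N|_s^2=\sum_Th_T^2\|(I-\pi_{k-2})G^{\mathsf T}N\|^2_{L^2(T)} .$$

Applying the tangential construction in Lemma 5 to each component proves that lemma in this setting. Step 6 of Section 4, including (4.5), holds with $R_1(u)^2=\sum_Th_T^{2k}\|u\|^2_{H^{k+1}(T)}$. In the example of Section 7, set $\vartheta_\alpha=-\partial_\alpha v_3-b_\alpha^\lambda v_\lambda$. No other argument uses the form of the model. **Theorems 1–4 therefore hold for the Naghdi model.**

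As in [15], the geometry and all integrals are taken to be exact. Our scheme differs from that of [15], and we do not claim that the factor in (1.1) can be removed for that scheme unchanged. For intermediate loads Theorem 2 still applies, but Theorem 3 shows that the approximation spaces must then depend on the thickness.
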